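# A short proof of the one-sided matrix–vector complexity of linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Epperly, Mahoney, Meyer, and Urschel determined how many products with $\mathbf A$ are needed to solve a linear system whose eigenvalues avoid a sector of angle $\theta$. Their proof draws on potential theory, extremal length, Faber polynomials, univalent functions, and complex Chebyshev approximation. This note gives a self-contained proof at the level of a first course in complex analysis. Both upper bounds come from one truncated power series, and both lower bounds come from one explicit curve. The proof also removes a factor $2^{\pi/\theta}$ from the backward-error bound, so that complexity is now determined up to a universal constant.

## 1 Introduction

The cost of an iterative linear solver depends on where the eigenvalues lie. This is especially true of *one-sided* algorithms, which access $\mathbf A\in\mathbb C^{n\times n}$ only through matrix–vector products (matvecs) $\mathbf y\mapsto\mathbf A\mathbf y$. If the eigenvalues surround the origin, even a unitary system can be hard for them.

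Chen et al. [CEMMU26] quantified the benefit of an opening in the spectrum using two parameters. A matrix has *angular gap at least $\theta$* if some open sector of angle $\theta$ with vertex at the origin contains no eigenvalue. Its *spectral condition number* is $\max_i|\lambda_i|/\min_i|\lambda_i|$. They obtain the complexity by estimating a Green's function. Here we bypass that function:

> *The polynomials behind the upper bounds and the spectra behind the lower bounds can be written down and checked directly.*

Throughout, $\theta\in(0,2\pi]$, $\kappa\ge1$, and $\varepsilon\in(0,1)$. Algorithms may be adaptive and randomized. They must work in every dimension and for every right-hand side $\mathbf b\neq\mathbf 0$.

### 1.1 Main result I: Residual error

GMRES [SS86] uses $t$ matvecs to minimize the residual over $\mathcal K_t(\mathbf A,\mathbf b)=\operatorname{span}\{\mathbf b,\dots,\mathbf A^{t-1}\mathbf b\}$. Define
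$$
\tau=\Big(\frac{\theta}{2\pi}\Big)^2\kappa^{-\pi/\theta},\qquad \gamma=\frac{1-\tau}{1+\tau}.
$$

**Theorem 1 (Residual error).** *Consider matrices with angular gap at least $\theta$ and spectral condition number at most $\kappa$.*

*(a) For any such diagonalizable $\mathbf A=\mathbf X\boldsymbol\Lambda\mathbf X^{-1}$, GMRES achieves $\|\mathbf A\tilde{\mathbf x}-\mathbf b\|\le\varepsilon\|\mathbf b\|$ after*
$$
t=\Big\lceil \pi^3\mathrm e\,\theta^{-2}\kappa^{\pi/\theta}\log\frac{16\operatorname{cond}(\mathbf X)}{\varepsilon}\Big\rceil\quad\text{matvecs.}
$$

*(b) If a one-sided algorithm using at most $t$ matvecs achieves this residual with probability $2/3$ on every such normal matrix, then $\gamma^{t+1}\le\varepsilon$. If moreover $\kappa\ge2$ or $\theta\le\pi$, then*
$$
t\ge\frac{\pi^2}{2}\,\theta^{-2}\kappa^{\pi/\theta}\log(1/\varepsilon).
$$

Part (a) is the bound of [CEMMU26] with $16$ in place of $6\pi$. Their proof of (b) assumes $\kappa\ge600$. Some restriction is necessary, since the case $\kappa=1$, $\theta=2\pi$ consists of multiples of the identity. At $\theta=2\pi$, the rate $\gamma$ is exactly the Chebyshev rate $(\sqrt\kappa-1)/(\sqrt\kappa+1)$.

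### 1.2 Main result II: Backward error

A vector $\tilde{\mathbf x}$ has *backward error at most $\varepsilon$* if $\tilde{\mathbf A}\tilde{\mathbf x}=\mathbf b$ for some $\tilde{\mathbf A}$ with $\|\tilde{\mathbf A}-\mathbf A\|\le\varepsilon\|\mathbf A\|$. GMBACK [Kas95] minimizes this error over $\mathcal K_t(\mathbf A,\mathbf b)$.

**Theorem 2 (Backward error).** *Consider nonzero matrices with angular gap at least $\theta$.*

*(a) For any such diagonalizable $\mathbf A=\mathbf X\boldsymbol\Lambda\mathbf X^{-1}$, GMBACK achieves backward error at most $\varepsilon$ after*
$$
t=\Big\lceil 4\pi\mathrm e^2\,\theta^{-1}\Big(\frac{\operatorname{cond}(\mathbf X)}{\varepsilon}\Big)^{\pi/\theta}\Big\rceil\quad\text{matvecs.}
$$

*(b) If a one-sided algorithm using at most $t$ matvecs achieves this error with probability $2/3$ on every such normal matrix, then $t\ge\frac15\theta^{-1}\varepsilon^{-\pi/\theta}$.*

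The upper and lower bounds in [CEMMU26] differ by a factor $2^{\pi/\theta}$. Theorem 2 shows that the complexity for normal matrices is $\Theta(\theta^{-1}\varepsilon^{-\pi/\theta})$, uniformly in $\theta$ and $\varepsilon$.

### 1.3 Technical overview

Set $\alpha=\theta/\pi\in(0,2]$. We center the gap on the positive real axis and define the *wedge*, *circular sector*, and *polar rectangle*
$$
\mathcal W=\{r\mathrm e^{\mathrm i\phi}:r>0,\ |\phi|<\theta/2\},\qquad
\mathcal T=\{|z|\le1\}\setminus\mathcal W,\qquad
\mathcal P=\{1/\kappa\le|z|\le1\}\setminus\mathcal W .
$$
The main theorems follow from four propositions. The table compares their ingredients with those of the original proof.

| Task | [CEMMU26] | This note |
|---|---|---|
| Residual upper bound | Riemann map, Faber bounds, harmonic comparison | A truncated series with reflected zeros |
| Backward upper bound | Harmonic comparison, approximation of univalent functions | A divided difference of the same series |
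| Degree lower bound | Moduli of curve families, Grötzsch ring, Bernstein–Walsh | The mean value property for one explicit function |
| Finite hard spectrum | Optimality conditions for complex approximation | A Riemann sum |
| Adaptive algorithms | Krylov simulation, Gaussian concentration | Krylov simulation, Markov's inequality |

#### 1.3.1 Step 1: One series for the upper bounds

Section 3 constructs a polynomial that is bounded on $\mathcal T$ and grows exponentially in $\mathcal W$. Section 4 derives two consequences.

**Proposition 3 (Filter polynomial).** *For every integer $t\ge1$, some polynomial $q$ of degree at most $t$ satisfies $q(0)=1$ and*
$$
\|q\|_{\mathcal P}\le16\exp\Big(-\frac{\alpha^2\kappa^{-1/\alpha}}{\pi\mathrm e}\,t\Big).
$$

**Proposition 4 (Approximate inverse).** *For every integer $t\ge4\mathrm e^2\alpha^{-1}\varepsilon^{-1/\alpha}$, some polynomial $p$ of degree less than $t$ has no zero on $\mathcal T$ and satisfies $\|z-1/p(z)\|_{\mathcal T}\le\varepsilon$.*

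#### 1.3.2 Step 2: One curve for the lower bounds

Call a list $z_1,\dots,z_k$ of nonzero numbers *$(d,\eta)$-hard* if
$$
\frac1k\sum_{j=1}^k|q(z_j)|^2\ge\eta^2\qquad\text{whenever }\deg q\le d\text{ and }q(0)=1 .
$$
Section 5 finds such a list on an explicit curve. Section 6 shows that a hard list defeats every algorithm.

**Proposition 5 (Hard spectra).** *If $d\ge1$ and $0<\eta<\gamma^d$, then $\mathcal P$ contains a $(d,\eta)$-hard list.*

**Proposition 6 (From polynomials to algorithms).** *Let $z_1,\dots,z_k$ be $(t+1,\eta)$-hard, and let $0<\beta<\eta$. For every one-sided algorithm using at most $t$ matvecs, there are a normal matrix $\mathbf A$ with spectrum $\{z_1,\dots,z_k\}$ and a unit vector $\mathbf b$ such that, with probability at least $1/2$, the output satisfies*
$$
\operatorname{dist}(\mathbf b,\operatorname{span}\{\mathbf A\tilde{\mathbf x}\})>\beta .
$$

#### 1.3.3 Assembling the pieces: Proofs of Theorems 1 and 2

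*Upper bounds.* Multiplying $\mathbf A$ by a nonzero scalar changes neither the Krylov subspace nor the best error attainable in it. So assume that the spectral radius is $1$ and the gap contains $\mathcal W$.

For Theorem 1(a), the spectrum lies in $\mathcal P$. The GMRES residual is at most $\|q(\mathbf A)\mathbf b\|\le\operatorname{cond}(\mathbf X)\|q\|_{\mathcal P}\|\mathbf b\|$, and Proposition 3 gives the claim.

For Theorem 2(a), the spectrum lies in $\mathcal T$. Apply Proposition 4 with accuracy $\varepsilon/\operatorname{cond}(\mathbf X)$. The vector $p(\mathbf A)\mathbf b\in\mathcal K_t(\mathbf A,\mathbf b)$ solves the system with matrix $\tilde{\mathbf A}=p(\mathbf A)^{-1}$, and $\|\tilde{\mathbf A}-\mathbf A\|\le\varepsilon\le\varepsilon\|\mathbf A\|$. ∎

*Lower bounds.* At least one matvec is needed. Indeed, under either error measure, success on $\mathbf A=\pm\mathbf I$ forces $\pm\operatorname{Re}(\mathbf b^*\tilde{\mathbf x})>0$, and an algorithm without queries cannot ensure both with probability $2/3$. Hence $t\ge(t+1)/2$. We also use
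$$
\log(1/\gamma)\le\frac{2\tau}{1-\tau^2}\le4\tau\qquad\text{when }\tau^2\le\tfrac12. \tag{1.1}
$$

For Theorem 1(b), note that the distance in Proposition 6 is at most the residual. Propositions 5 and 6 with $\beta=\varepsilon$ therefore rule out $\gamma^{t+1}>\varepsilon$. If $\kappa\ge2$ or $\theta\le\pi$, then $\tau^2\le\frac12$, and (1.1) gives
$$
t+1\ge\frac{\log(1/\varepsilon)}{4\tau}=\pi^2\theta^{-2}\kappa^{\pi/\theta}\log(1/\varepsilon).
$$

For Theorem 2(b), let $\mathbf A$ be normal with spectral condition number at most $\kappa$, and let $\|\mathbf b\|=1$. Backward error at most $\varepsilon$ implies $\|\mathbf b-\mathbf A\tilde{\mathbf x}\|\le\varepsilon\|\mathbf A\|\|\tilde{\mathbf x}\|\le\kappa\varepsilon\|\mathbf A\tilde{\mathbf x}\|$. Computing the sine of the angle between $\mathbf b$ and $\mathbf A\tilde{\mathbf x}$ in two ways gives
$$
\operatorname{dist}(\mathbf b,\operatorname{span}\{\mathbf A\tilde{\mathbf x}\})=\frac{\operatorname{dist}(\mathbf A\tilde{\mathbf x},\operatorname{span}\{\mathbf b\})}{\|\mathbf A\tilde{\mathbf x}\|}\le\kappa\varepsilon .
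$$
There are two cases.

- **Suppose $\varepsilon^{1/\alpha}\le\mathrm e^{-2}$.** Take $\kappa=\mathrm e^{-\alpha}/\varepsilon>1$, so that $\tau=\frac14\mathrm e\alpha^2\varepsilon^{1/\alpha}\le1/\mathrm e$. Propositions 5 and 6 force $\gamma^{t+1}\le\kappa\varepsilon=\mathrm e^{-\alpha}$. By (1.1), $t+1\ge\alpha/(4\tau)=\mathrm e^{-1}\alpha^{-1}\varepsilon^{-1/\alpha}$.
- **Suppose $\varepsilon^{1/\alpha}>\mathrm e^{-2}$.** Take the $k$th roots of unity with $k=\lfloor2/\alpha\rfloor$. They have gap at least $\theta$ and $\kappa=1$, and they are $(k-1,1)$-hard by Parseval's identity. Proposition 6 forces $t+1\ge k\ge1/\alpha\ge\mathrm e^{-2}\alpha^{-1}\varepsilon^{-1/\alpha}$.

In both cases $t\ge\frac{\pi}{2\mathrm e^2}\theta^{-1}\varepsilon^{-\pi/\theta}$, and $\pi/(2\mathrm e^2)>1/5$. ∎

### 1.4 Related work

Apart from the sharpenings noted above, Theorems 1 and 2 are due to [CEMMU26]. Two ideas from their upper bounds remain in ours. One is to average $\operatorname{Re}z^{\pi/\theta}$ over the circle $|z|=1/\kappa$, which is why the constant $\pi^3\mathrm e$ reappears. The other is to approximate $1/(z-w)$ for a point $w$ in the gap. Their paper also proves results for general spectral sets, and its hard instances have dimension $O(t^2)$. We do not recover these additional features.

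The growth of the Mittag-Leffler function in a wedge is classical [GKMR14]. We need an estimate that is uniform in $\alpha$. We obtain it by integrating against an angle, a device from the theory of Faber polynomials [KP67]. The average over a constant in Section 4.1 is Cartan's identity [Hay64], and reflecting zeros is the usual division by a Blaschke product.

Section 5 runs the Bernstein–Walsh argument [Saf10] with an elementary function in place of the Riemann map. The exact map for the polar rectangle is in [CM95], and explicit maps for related sets are in [KL00]. The roots-of-unity example appears in [NRT92].

Section 6 is Shamir's argument [Sha26], which builds on [CDL+24, DEM26], with a simpler choice of weights and right-hand side. The reduction of backward error to approximating $z$ by $1/p(z)$ is from [DNR26, CEMMU26]. The conversion of backward error into residual error is from [DMMM26].

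## 2 Preliminaries

Vector norms are Euclidean, matrix norms are spectral, and $\|f\|_{\mathcal S}=\sup_{\mathcal S}|f|$. Powers use the principal branch, so $u\mapsto u^\alpha$ maps the half-plane $\operatorname{Re}u>0$ bijectively onto $\mathcal W$. Besides the residue theorem and the mean value property, we use three textbook facts.

**Fact A (Jensen's formula for one factor).** The average of $\log|z-w|$ over the circle $|z|=\rho$ is $\log\max(\rho,|w|)$.

**Fact B (Laplace's integral [WW27, §12.22]).** For $s\ge0$ and $c>0$,
$$
\frac1{\Gamma(1+s)}=\frac1{2\pi\mathrm i}\int_{c-\mathrm i\infty}^{c+\mathrm i\infty}\mathrm e^uu^{-s-1}\,\mathrm du .
$$
Integrals over vertical lines are understood as symmetric limits.

**Fact C (Haar measure [Mec19, Ch. 1]).** Let $\mathbf U$ be a Haar-random isometry between two complex inner product spaces of the same finite dimension, and fix a unit vector $\mathbf y$. Then $\mathbf U\mathbf y$ is uniform on the unit sphere. Given $\mathbf U\mathbf y$, the restriction $\mathbf U:\mathbf y^\perp\to(\mathbf U\mathbf y)^\perp$ is again Haar-random. The same holds for $\mathbf U^*$.

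## 3 The Mittag-Leffler series: Growth confined to the gap

This section builds the polynomial behind both upper bounds. Let $\Phi(z)=\exp(z^{1/\alpha})$ for $z\in\mathcal W$, and let $\Phi(z)=0$ otherwise.

**Lemma 7 (A polynomial that grows only in the wedge).** *For an integer $t\ge1$, set $N=\alpha t/\mathrm e$ and*
$$
F(z)=\alpha\sum_{k=0}^t\frac{(N^\alpha z)^k}{\Gamma(1+\alpha k)} .
$$
*Then $|F(z)-\Phi(N^\alpha z)|\le4$ for $|z|\le1$. In particular, $\|F\|_{\mathcal T}\le4$.*

*Proof.* Let $E(z)=\alpha\sum_{k\ge0}z^k/\Gamma(1+\alpha k)$ be the full series. We have $\Gamma(1+s)\ge\int_s^\infty s^s\mathrm e^{-x}\,\mathrm dx=(s/\mathrm e)^s$ and $k\log(k/t)\ge k-t$. So for $|z|\le1$,
$$
|E(N^\alpha z)-F(z)|\le\alpha\sum_{k>t}(t/k)^{\alpha k}\le\alpha\sum_{k>t}\mathrm e^{-\alpha(k-t)}=\frac{\alpha}{\mathrm e^\alpha-1}\le1 .
$$
It remains to show that $|E-\Phi|\le3$ on $\mathbb C$. For $\alpha=2$ this is clear from $E(z)=2\cosh\sqrt z$. For $\alpha<2$ we may assume $z\notin\partial\mathcal W$, since boundary points are limits of exterior points, where $\Phi$ also vanishes.

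Consider
$$
H(u)=\frac{\alpha u^{\alpha-1}}{u^\alpha-z}\qquad(\operatorname{Re}u\ge0).
$$
This function is $O(|u|^{\alpha-1})$ at $0$ and $O(1/|u|)$ at infinity. If $z\in\mathcal W$, it has one pole, at $v=z^{1/\alpha}$, with residue $1$. Otherwise it has no pole, and the terms involving $v$ below are to be omitted.

On a line $\operatorname{Re}u=c>|z|^{1/\alpha}$ we have $H(u)=\alpha\sum_{k\ge0}z^ku^{-\alpha k-1}$. The terms with $k\ge1$ have absolute sum $O(|u|^{-1-\alpha})$, so we may integrate term by term. By Fact B, $E(z)$ is the integral of $\mathrm e^uH(u)/(2\pi\mathrm i)$ over this line. Moving the line to the imaginary axis gives the first identity below. Closing the axis to the right, using Jordan's lemma, gives the second:
$$
\frac1{2\pi\mathrm i}\int_{-\mathrm i\infty}^{\mathrm i\infty}\mathrm e^{u}H\,\mathrm du=E(z)-\mathrm e^{v},\qquad
\frac1{2\pi\mathrm i}\int_{-\mathrm i\infty}^{\mathrm i\infty}\mathrm e^{-u}H\,\mathrm du=-\mathrm e^{-v}.
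$$
Add the conjugate of the second identity to the first. On the axis, $\overline{\mathrm e^{-u}}=\mathrm e^u$ and $\operatorname{Im}(H\,\mathrm du)=\mathrm d\arg(u^\alpha-z)$. Hence
$$
E(z)-\mathrm e^v-\overline{\mathrm e^{-v}}=\frac1\pi\int_{-\mathrm i\infty}^{\mathrm i\infty}\mathrm e^u\,\mathrm d\arg(u^\alpha-z).
$$
Here $|\mathrm e^u|=1$, and $u^\alpha$ runs along the two rays bounding $\mathcal W$. Along each ray, the argument seen from $z$ is monotone and changes by at most $\pi$. The right side therefore has modulus at most $2$. Since $|\mathrm e^{-v}|\le1$, we obtain $|E(z)-\Phi(z)|\le3$. ∎

## 4 Upper bounds: Two uses of the same polynomial

Throughout this section, $F$ and $N$ are as in Lemma 7.

### 4.1 Reflecting zeros

The polynomial $F$ is large on part of the circle $|z|=1/\kappa$. We transfer this growth to the origin by moving zeros out of the disk.

*Proof of Proposition 3.* Put $\rho=1/\kappa$, and write $\langle\cdot\rangle$ for the average over $|z|=\rho$. By Fact A and Fubini's theorem, the average of $\langle\log|F+c|\rangle$ over $|c|=4$ equals $\langle\log\max(|F|,4)\rangle$. Fix a value of $c$ that attains at least this average.

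On the part of the circle in $\mathcal W$, Lemma 7 gives $\max(|F|,4)\ge\frac12(|F|+4)\ge\frac12|\exp(Nz^{1/\alpha})|$. Elsewhere we use $\max(|F|,4)\ge\frac12$. Thus
$$
\langle\log|F+c|\rangle+\log2\ \ge\ \frac{N\rho^{1/\alpha}}{2\pi}\int_{-\theta/2}^{\theta/2}\cos\frac\phi\alpha\,\mathrm d\phi=\frac{\alpha^2\kappa^{-1/\alpha}}{\pi\mathrm e}\,t. \tag{4.1}
$$

Factor $F+c$. Form $f$ by replacing each factor $z-w$ that has $|w|<\rho$ with $\rho-\bar wz/\rho$. The identity
$$
|z-w|^2-|\rho-\bar wz/\rho|^2=(|z|^2-\rho^2)(1-|w|^2/\rho^2)
$$
shows that $|f|\le|F+c|\le8$ on $\mathcal P$. Each factor, whether replaced or not, now has modulus $\max(\rho,|w|)$ at the origin. So Fact A gives $\log|f(0)|=\langle\log|F+c|\rangle$. By (4.1), the polynomial $q=f/f(0)$ has the required bound. ∎

### 4.2 Taking a divided difference

*Proof of Proposition 4.* Choose equally spaced points $w_0<w_1<\varepsilon$ by setting
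$$
w_0=\frac{\varepsilon}{1+\alpha},\qquad\delta=\frac{\alpha w_0}2,\qquad w_1=w_0+\delta=\varepsilon-\delta .
$$
Every $z\in\mathcal T$ satisfies $|z-w_0|\ge w_0\sin(\min(\theta,\pi)/2)\ge\delta$. Consequently $|z-w_1|\le2|z-w_0|$.

We first check that $F$ increases substantially between $w_0$ and $w_1$. Put $s=Nw_0^{1/\alpha}$. Since $(1+\alpha)^{1/\alpha}\le\mathrm e$, the hypothesis on $t$ gives $s\ge4$. Also $Nw_1^{1/\alpha}=(1+\alpha/2)^{1/\alpha}s\ge\sqrt2\,s$. For $s\ge4$ we have $\mathrm e^{\sqrt2s}\ge5\mathrm e^s\ge4(\mathrm e^s+8)$. Lemma 7 then gives
$$
F(w_1)-F(w_0)\ge\mathrm e^{\sqrt2s}-\mathrm e^s-8\ge3(\mathrm e^s+8)\ge3\,\|F-F(w_0)\|_{\mathcal T}.
$$

Now define
$$
r(z)=\frac{\delta}{z-w_0}\cdot\frac{F(z)-F(w_0)}{F(w_1)-F(w_0)},\qquad p(z)=\frac{1-r(z)}{z-w_1}.
$$
Then $r$ is a polynomial with $r(w_1)=1$, so $p$ is a polynomial of degree at most $t-2$. On $\mathcal T$ we have $|r|\le\delta/(3|z-w_0|)$, whence $|r|\le\frac13$ and $|(z-w_1)r|\le\frac23\delta$. Therefore $p$ has no zero on $\mathcal T$, and
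$$
\Big|z-\frac1{p(z)}\Big|=\Big|w_1-\frac{(z-w_1)r(z)}{1-r(z)}\Big|\le w_1+\delta=\varepsilon. \qquad ∎
$$

## 5 An explicit curve: Lower bounding filter polynomials

A lower bound does not require a conformal map onto the complement of $\mathcal P$. A function on the half-plane with a zero, a single simple pole, and boundary values in $\mathcal P$ is enough.

Put $\mu=\alpha/2\in(0,1]$ and $\sigma=\kappa^{-1/\alpha}\in(0,1]$, so that $\tau=\mu^2\sigma$. Proposition 5 is vacuous when $\tau=1$, so assume $\tau<1$. Define
$$
\Psi(u)=\frac{u-\mu\sigma}{u+\mu\sigma}\cdot\frac{1+\mu u}{1-\mu u}\cdot\Big(\frac{u+\sigma}{u+1}\Big)^{\alpha}.
$$
On the closed right half-plane, including $\infty$, this function is analytic except for a simple pole at $1/\mu$. It vanishes at $a=\mu\sigma$.

For intuition, $\Psi(u)\approx u^\alpha$ in the range $\sigma\ll|u|\ll1$. The zero and the pole each sit a factor $\mu$ beyond an end of this range. These two factors produce the $\theta^2$ in $\tau$.

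**Lemma 8 (The curve lies in the polar rectangle).** *$\Psi(\mathrm iy)\in\mathcal P$ for every $y\in\mathbb R\cup\{\infty\}$.*

*Proof.* By conjugation and continuity, assume $0<y<\infty$. The first two factors have modulus one, so
$$
|\Psi(\mathrm iy)|=\Big(\frac{y^2+\sigma^2}{y^2+1}\Big)^{\alpha/2}\in[1/\kappa,1].
$$
The three factors have arguments $2\arctan(\mu\sigma/y)$, $2\arctan(\mu y)$, and $2\mu\big(\frac\pi2-\arctan(\sigma/y)-\arctan y\big)$. Their sum is
$$
\frac\theta2+2h(\sigma/y)+2h(y),\qquad\text{where } h(x)=\arctan(\mu x)-\mu\arctan x .
$$
Since $h'(x)=\frac{\mu}{1+\mu^2x^2}-\frac\mu{1+x^2}\ge0$, the function $h$ rises from $h(0)=0$ to $h(\infty)=(1-\mu)\pi/2$. The sum therefore lies in $[\theta/2,\,2\pi-\theta/2]$. ∎

*Proof of Proposition 5.* Let $\deg q\le d$. The function
$$
f(u)=\Big(\frac{1-\mu u}{1+\mu u}\Big)^{d}q(\Psi(u))
$$
is analytic on the closed half-plane, including $\infty$, because the first factor cancels the pole. It satisfies $f(a)=\gamma^dq(0)$, and $|f|=|q\circ\Psi|$ on the imaginary axis.

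The substitution $u=a(1+w)/(1-w)$ maps the unit disk onto the half-plane. It sends $0$ to $a$ and $\mathrm e^{\mathrm i\phi}$ to $\mathrm ia\cot(\phi/2)$. Set $z(\phi)=\Psi(\mathrm ia\cot(\phi/2))$, a continuous closed curve in $\mathcal P$ by Lemma 8. The mean value property and Cauchy–Schwarz give
$$
\gamma^{2d}|q(0)|^2\le\frac1{2\pi}\int_0^{2\pi}|q(z(\phi))|^2\,\mathrm d\phi. \tag{5.1}
$$

The curve is nonconstant, so the right side of (5.1) is a positive definite Hermitian form on the polynomials of degree at most $d$. Put $z_j=z(2\pi j/k)$. As $k\to\infty$, the Riemann sums $\frac1k\sum_{j=1}^k|q(z_j)|^2$ converge to this form. The space is finite-dimensional, so for large $k$ they dominate $(\eta/\gamma^d)^2$ times the form for all $q$ at once. By (5.1), the list $z_1,\dots,z_k$ is then $(d,\eta)$-hard. ∎

## 6 Matrix–vector lower bounds: Simulating an adaptive algorithm

We follow [Sha26]. After a random rotation, a query that leaves the span of the vectors already seen points in a random direction. When the eigenvalues have high multiplicity, such directions are nearly useless.

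*Proof of Proposition 6.* **The instance.** Split $\mathbb C^{km}$ into orthogonal subspaces $\mathcal E_1,\dots,\mathcal E_k$ of dimension $m$, where $m$ is chosen below. Let $\boldsymbol\Lambda$ act on $\mathcal E_j$ as multiplication by $z_j$. Fix unit vectors $\mathbf v_j\in\mathcal E_j$, and put $\mathbf v=k^{-1/2}\sum_j\mathbf v_j$. For a Haar-random unitary $\mathbf U$, set
$$
\mathbf A=\mathbf U\boldsymbol\Lambda\mathbf U^*,\qquad\mathbf b=\mathbf U\mathbf v .
$$
Condition on the algorithm's internal randomness. Call its queries $\mathbf y_1,\dots,\mathbf y_t$, padding with zeros if needed, and put $\mathbf y_{t+1}=\tilde{\mathbf x}$.

**Revealing the rotation.** First reveal $\mathbf U$ on $\mathcal L_0=\operatorname{span}\{\mathbf v\}$. At step $i$, reveal $\mathbf U^*\mathbf y_i$ and then $\mathbf U(\boldsymbol\Lambda\mathbf U^*\mathbf y_i)=\mathbf A\mathbf y_i$. After this step, $\mathbf U$ is known on
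$$
\mathcal L_i=\mathcal L_{i-1}+\operatorname{span}\{\mathbf U^*\mathbf y_i,\ \boldsymbol\Lambda\mathbf U^*\mathbf y_i\}.
$$
Each revelation applies $\mathbf U$ or $\mathbf U^*$ to a vector determined by earlier revelations. By repeated use of Fact C, the restriction $\mathbf U:\mathcal L_i^\perp\to(\mathbf U\mathcal L_i)^\perp$ remains conditionally Haar-random.

In particular, given the past, the component of $\mathbf U^*\mathbf y_i$ in $\mathcal L_{i-1}^\perp$ has a determined length and, if nonzero, a uniform direction. We may generate this direction by projecting a fresh standard complex Gaussian vector $\mathbf g_i$ onto $\mathcal L_{i-1}^\perp$. Thus there are independent Gaussian vectors $\mathbf g_1,\dots,\mathbf g_{t+1}$ with
$$
\mathbf U^*\mathbf y_i\in\mathcal L_{i-1}+\operatorname{span}\{\mathbf g_i\}. \tag{6.1}
$$

**Discarding the random directions.** Let $\mathcal N_j$ be the span of the $\mathcal E_j$-components of $\mathbf g_1,\dots,\mathbf g_{t+1}$. The space $\mathcal N=\bigoplus_j\mathcal N_j$ contains every $\mathbf g_i$ and is invariant under $\boldsymbol\Lambda$. Induction using (6.1) gives $\mathcal L_i\subseteq\mathcal K_{i+1}(\boldsymbol\Lambda,\mathbf v)+\mathcal N$, and hence $\mathbf U^*\tilde{\mathbf x}\in\mathcal K_{t+1}(\boldsymbol\Lambda,\mathbf v)+\mathcal N$.

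So for each scalar $c$ there is a polynomial $q$, with $\deg q\le t+1$ and $q(0)=1$, such that $\mathbf U^*(\mathbf b-c\mathbf A\tilde{\mathbf x})\in q(\boldsymbol\Lambda)\mathbf v+\mathcal N$. Let $\boldsymbol\Pi_j$ be the orthogonal projection onto $\mathcal N_j$, and put $S=\sum_j\|\boldsymbol\Pi_j\mathbf v_j\|^2$. Projecting away from $\mathcal N$ and using hardness gives
$$
\|\mathbf b-c\mathbf A\tilde{\mathbf x}\|^2\ge\frac1k\sum_{j=1}^k|q(z_j)|^2\big(1-\|\boldsymbol\Pi_j\mathbf v_j\|^2\big)\ge\eta^2(1-S).
$$

Each $\mathcal N_j$ is a unitarily invariant random subspace of $\mathcal E_j$ of dimension at most $t+1$, so $\mathbb E S\le k(t+1)/m$. Choose $m$ so large that $\eta^2\big(1-2k(t+1)/m\big)>\beta^2$. By Markov's inequality, $\min_c\|\mathbf b-c\mathbf A\tilde{\mathbf x}\|>\beta$ with probability at least $1/2$.

This holds for every value of the internal randomness. By averaging, some fixed $\mathbf U$ makes the same event occur with probability at least $1/2$ over the internal randomness alone. ∎

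## AI methodology

This note was written by an AI model. Its proofs have not been checked by a human referee or a proof assistant.
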